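# A short proof of the classification of canonical holonomies of real hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castrillón López, Gadea and Swann determined the holonomy algebras of the canonical connections on real hyperbolic space. Their proof rests on a classification of transitive isometry groups, deduced from Witte's structure theorem for cocompact subgroups. We give a short proof that uses no classification theorem. The conjugacy class of a transitive subalgebra of $\mathfrak{so}(n,1)$ is compact, so it contains a graded subalgebra. One bracket identity determines the shape of that subalgebra, and one inclusion bounds the holonomy.

## 1. Introduction

Let a Lie group $G$ act transitively by isometries on $M=\mathbb{R}H^n$, and let $H$ be the stabiliser of a point $o$. Every $\operatorname{Ad}(H)$-invariant splitting $\mathfrak g=\mathfrak h\oplus\mathfrak m$ defines a *canonical connection* on $M$. By Ambrose and Singer [1], these are exactly the metric connections on $M$ with parallel torsion and curvature.

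**Theorem** (Castrillón López–Gadea–Swann [5, Theorem 1.1]). *The holonomy algebras of canonical connections on $\mathbb{R}H^n$ are $\mathfrak{so}(n)$ and all the Lie algebras of compact type $\mathfrak k=\mathfrak k_0\oplus\mathfrak k_{ss}$, with $\mathfrak k_0\cong\mathbb R^r$ abelian and $\mathfrak k_{ss}$ semisimple, such that*
$$3r+\dim\mathfrak k_{ss}\le n-1 .$$

### Previous work

The only proof I have found in the literature is the original one. It has three stages.

1. The transitive groups are classified in [4], using Witte's structure theorem for cocompact subgroups of semisimple Lie groups [11].
2. The complement $\mathfrak m$ is written as the graph of an equivariant map, and the holonomy is computed from the brackets of generators of this graph [5, Proposition 4.1].
3. A dimension count and a family of examples finish the proof.

The same scheme was later used for complex hyperbolic space [3].

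Stage 1 can instead be taken from Galaev [7, Theorem 6]. His proof uses the structure theory of transitive groups of Euclidean similarities. It also uses the theorem that $SO_0(n,1)$ has no proper connected irreducible subgroup, for which direct proofs were given by Di Scala–Olmos [6] and Boubel–Zeghib [2].

### What is new

The contribution is the proof, in which stages 1 and 2 are replaced by elementary arguments.

- Stage 1 becomes one limit in a projective space and one bracket identity (Steps 1 and 2). We need no theory of cocompact, irreducible or similarity groups, and no Levi decomposition. The group $G$ need not be closed.
- Stage 2 becomes the single inclusion (6) (Step 3). We do not parametrise $\mathfrak m$ or compute the curvature.

The examples and the count (Steps 4 and 5) are those of [5], here verified directly. The limit in Step 1 is the familiar one-parameter form of the argument behind Borel's fixed point theorem.

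Apart from linear algebra and basic Lie theory, such as the simplicity of $\mathfrak{so}(n,1)$ for $n\ge2$, we use only the textbook formula for the holonomy of a canonical connection ([9]; [8, Chapter X, §§2 and 4]). For an effective action, let $\pi\colon\mathfrak g\to\mathfrak h$ be the projection along $\mathfrak m$. Then
$$\mathfrak{hol}=\pi\big([\mathfrak m,\mathfrak m]\big),\tag{1}$$
acting on $T_oM$ by the isotropy representation.

## 2. Notation

For $n=1$ every connection is flat and the theorem is trivial, so let $n\ge2$. Put $E=\mathbb R^{n-1}$. The scale of the metric is irrelevant, and we take
$$M=\{(s,x,t)\in\mathbb R\oplus E\oplus\mathbb R:\ |x|^2-2st=-2,\ t>0\},\qquad o=(1,0,1).$$
The connected isometry group is $L=SO_0(n,1)$, and the stabiliser $L_o\cong SO(n)$ is compact. The Lie algebra $\mathfrak l$ of $L$ consists of the matrices
$$aA+B+u^++v^-:=\begin{pmatrix}a&u^T&0\\ v&B&u\\ 0&v^T&-a\end{pmatrix},\qquad a\in\mathbb R,\quad B\in\mathfrak{so}(E),\quad u,v\in E .$$
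The evaluation map $\mathfrak l\to T_oM$ is
$$(aA+B+u^++v^-)\,o=(a,\ u+v,\ -a).\tag{2}$$
Matrix multiplication gives $[A,B]=0$, $[u^\pm,v^\pm]=0$ and
$$[A,u^\pm]=\pm u^\pm,\qquad [B,u^\pm]=(Bu)^\pm,\qquad [u^+,v^-]=\langle u,v\rangle A+(uv^T-vu^T).\tag{3}$$
So $\operatorname{ad}A$ is diagonalisable, with eigenspaces $E^+$, $\mathbb RA\oplus\mathfrak{so}(E)$ and $E^-$. It also follows from (3) that
$$\big[[u^\pm,v^\mp],u^\pm\big]=\big(2\langle u,v\rangle u-|u|^2v\big)^\pm.\tag{4}$$

## 3. The proof

Call a subalgebra $\mathfrak k\subset\mathfrak{so}(E)$ *admissible* if $E$ contains a $\mathfrak k$-submodule isomorphic to the adjoint module $\mathfrak k$. Steps 1–4 show that, up to conjugacy in $O(T_oM)$, the holonomy algebras are $\mathfrak{so}(n)$ and the admissible subalgebras. Step 5 turns admissibility into the inequality.

In Steps 1–3 we fix a canonical connection, given by $G$ and $\mathfrak m$. Passing to the identity component of $G$ and dividing by the kernel of the action do not change the connection. So we take $G$ to be a connected Lie subgroup of $L$. We may also conjugate $G$ and $\mathfrak m$ by any isometry fixing $o$, since this only conjugates $\mathfrak{hol}$.

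### Step 1. After conjugation, $[A,\mathfrak g]\subset\mathfrak g$.

Let $d=\dim\mathfrak g$, and let $w\in\Lambda^d\mathfrak l$ be the wedge product of a basis of $\mathfrak g$. The point $[w]\in\mathbb P(\Lambda^d\mathfrak l)$ determines $\mathfrak g$ and is fixed by $G$. Transitivity gives $L=L_oG$. Hence the orbit $L[w]=L_o[w]$ is compact.

Write $w$ as a sum of eigenvectors of $A$ with distinct eigenvalues, and let $w'$ be the summand with the largest eigenvalue. Then $e^{\tau A}[w]\to[w']$ as $\tau\to+\infty$, so $[w']\in L_o[w]$. Thus $[w']$ represents an $L_o$-conjugate of $\mathfrak g$. This conjugate is preserved by every $\operatorname{Ad}(e^{\tau A})$, and hence by $\operatorname{ad}A$.

### Step 2. Either $\mathfrak g=\mathfrak l$ or, after conjugation, $\mathfrak g=\mathfrak g_0\oplus E^+$ with $\mathfrak g_0\subset\mathbb RA\oplus\mathfrak{so}(E)$.

By Step 1, $\mathfrak g$ splits into eigenspaces of $\operatorname{ad}A$:
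$$\mathfrak g=U^+\oplus\mathfrak g_0\oplus V^-,\qquad U,V\subset E .$$
Transitivity and (2) give $U+V=E$.

Suppose that $U$ contains a vector $u\ne0$. For every $v\in V$, identity (4) gives $2\langle u,v\rangle u-|u|^2v\in U$, and so $v\in U$. Hence $U=U+V=E$. In the same way, $V\neq0$ implies $V=E$.

If $U=V=E$, then $\mathfrak g=\mathfrak l$ by the last formula in (3). Otherwise one of $U,V$ is $E$ and the other is $0$. The isometry $s\leftrightarrow t$ fixes $o$, sends $A$ to $-A$ and exchanges $E^+$ with $E^-$. So we may assume $U=E$ and $V=0$.

### Step 3. The algebra $\mathfrak{hol}$ is $\mathfrak{so}(n)$ or is admissible.

Suppose first that $\mathfrak g=\mathfrak l$. The subspace $\mathfrak m+[\mathfrak m,\mathfrak m]=\mathfrak m\oplus\mathfrak{hol}$ is $\mathfrak h$-invariant and contains $[\mathfrak m,\mathfrak g]$. So it is a nonzero ideal (the usual transvection algebra). Since $\mathfrak l$ is simple, $\mathfrak{hol}=\mathfrak h=\mathfrak{so}(n)$.

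Now suppose that $\mathfrak g=\mathfrak g_0\oplus E^+$. By (2) and transitivity, $\mathfrak h=\mathfrak g_0\cap\mathfrak{so}(E)$, and this has codimension one in $\mathfrak g_0$. Let $\mathbb RZ$ be its orthogonal complement in $\mathfrak g_0$ for the inner product $\operatorname{tr}(XY^T)$. The operators in $\operatorname{ad}\mathfrak h$ are skew-symmetric on $\mathfrak g_0$ and preserve $\mathfrak h$. They therefore preserve the line $\mathbb RZ$, and so kill it.

Thus $\mathfrak g=\mathfrak h\oplus\mathbb RZ\oplus E^+$, where $[Z,\mathfrak g]\subset E^+$ and $[E^+,\mathfrak g]\subset E^+$. As $[\mathfrak h,\mathfrak m]\subset\mathfrak m$, we obtain
$$[\mathfrak m,\mathfrak m]\subset[\mathfrak h,\mathfrak m]+[Z,\mathfrak m]+[E^+,\mathfrak m]\subset\mathfrak m+E^+ .\tag{5}$$
Applying $\pi$ gives
$$\mathfrak{hol}\subset\pi(E^+).\tag{6}$$
The map $E\to\mathfrak h$, $u\mapsto\pi(u^+)$, is $\mathfrak h$-equivariant. So its image is isomorphic to a submodule of $E$, namely the orthogonal complement of its kernel. By (6), $E$ contains a copy of the adjoint module of $\mathfrak{hol}$.

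### Step 4. Every admissible $\mathfrak k$ is a holonomy algebra.

Orthogonal projection onto a copy of the adjoint module gives an equivariant surjection $\psi\colon E\to\mathfrak k$. Let $H\subset SO(E)$ be the connected Lie subgroup with Lie algebra $\mathfrak k$, and put
$$\mathfrak g=\mathfrak k\oplus\mathbb RA\oplus E^+,\qquad \mathfrak m=\mathbb RA\oplus\{u^+-\psi(u):u\in E\}.$$
In the global coordinates $(y,z)=(x/t,1/t)\in E\times\mathbb R_{>0}$ on $M$, the connected group with Lie algebra $\mathfrak g$ consists of the maps
$$(y,z)\mapsto(\lambda hy+u,\ \lambda z),\qquad \lambda>0,\quad h\in H,\quad u\in E .$$
It is transitive, the stabiliser of $o$ is $H$, and $\mathfrak m$ is an $\operatorname{Ad}(H)$-invariant complement of $\mathfrak k$. Finally,
$$\pi\big([A,\ u^+-\psi(u)]\big)=\pi(u^+)=\psi(u).$$
Since $\psi$ is onto, (1) gives $\mathfrak{hol}=\mathfrak k$.

### Step 5. The count.

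Let $\mathfrak k\subset\mathfrak{so}(E)$ be admissible, and let $W\subset E$ be a copy of its adjoint module. As a subalgebra of $\mathfrak{so}(E)$, it is of compact type, say $\mathfrak k=\mathbb R^r\oplus\mathfrak k_{ss}$. The centre $\mathbb R^r$ kills $W$, so it embeds in $\mathfrak{so}(W^\perp)$. Commuting skew-symmetric matrices can be put simultaneously in block-diagonal form, with $2\times2$ blocks and zeros. Hence
$$2r\le\dim W^\perp=n-1-r-\dim\mathfrak k_{ss},$$
which is the inequality of the theorem.

Conversely, let $\mathfrak k=\mathbb R^r\oplus\mathfrak k_{ss}$ be of compact type with $p:=n-1-3r-\dim\mathfrak k_{ss}\ge0$. Give $\mathfrak k$ an invariant inner product and identify
$$E=\mathfrak k\oplus\mathbb C^r\oplus\mathbb R^p .$$
Let the adjoint group of $\mathfrak k$ act on the first summand, and let the torus $U(1)^r$ act diagonally on the second. Their product is a compact subgroup of $SO(E)$, whose Lie algebra is admissible and isomorphic to $\mathfrak k$. By Step 4, it is a holonomy algebra. ∎

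## 4. Remarks

1. The proof also recovers the description of the holonomy representation in [5]. If $\mathfrak{hol}\ne\mathfrak{so}(n)$, then $T_oM\cong\mathbb R\oplus\mathfrak{hol}\oplus W^\perp$, where the first summand is trivial and the centre of $\mathfrak{hol}$ acts faithfully on the last.

2. Steps 1–3 allow non-closed groups. In the examples of Step 5, $H$ is compact, so $G$ is closed. The theorem therefore holds whether or not the transitive groups are required to be closed.

3. When $\mathfrak g=\mathfrak l$, Step 3 does not assume that $\mathfrak m$ is the Cartan complement. This matters for $n=3$, where the full isometry group carries a line of canonical connections [10, Remark 2.5].
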